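\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\PPP}{\mathcal P}
\newcommand{\I}{\mathrm I}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leg}[2]{\bigl(\frac{#1}{#2}\bigr)}

\begin{document}

\title[Fibers and torsion of elliptic $K3$ surfaces]{Singular fibers and torsion of elliptic $K3$ surfaces\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in closed form which $ADE$-types of singular fibers occur together with which Mordell--Weil torsion groups on complex elliptic $K3$ surfaces. This gives a short proof, free of machine calculation, of Shimada's classification.
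\end{abstract}

\maketitle

\section{Introduction}

The period map turns the question of which singular fibers an elliptic $K3$ surface can have into a question about lattices. We show that the latter can be answered by hand. All surfaces are complex, and all elliptic fibrations are relatively minimal and come with a zero section.

Let $f:X\to\PP^1$ be an elliptic $K3$ surface. The components of the fibers that miss the zero section form a Dynkin graph. Its type $\Sigma_f$ is a formal sum of symbols $A_l$, $D_m$, $E_n$. Let $G_f$ be the torsion subgroup of the Mordell--Weil group, and let $\PPP$ be the set of all pairs $(\Sigma_f,G_f)$ with $\Sigma_f\neq0$.

Shimada \cite{Shimada} determined $\PPP$, which has $3693$ members. For each of $3937$ candidates $\Sigma$, his program lists the isotropic subgroups of a discriminant form up to symmetry. For each subgroup it then decides whether a certain genus is non-empty, and finds the roots of an overlattice. The extremal case \cite{SZ} and the later refinement \cite{Shimada2} also rest on machine calculation.

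Theorem~\ref{thm:main} determines the whole of $\PPP$ by explicit conditions on the subscripts occurring in $\Sigma$. Three observations replace the computation.
\begin{itemize}
\item Whether a lattice embeds primitively can be seen modulo each prime. Only a rank and a sign matter, and for root lattices both are read from a small table.
\item By the height formula, every non-zero glue class has minimal norm exactly $4$. For $|G|\le4$ this is a system of at most three linear equations, and it excludes new roots automatically. Larger groups come from modular curves.
\item The sign of an overlattice at the prime $2$ is that of a Gauss sum. On each glue class this sum factors over the fibers, so the discriminant form of the overlattice is never needed.
\end{itemize}
Counting the solutions of our conditions gives back Shimada's number for each of the thirteen groups. In \cite[\S2]{Shimada} further patterns are noted by inspecting the finished list, for instance that it can be regenerated from a few hundred members by deleting vertices. We obtain the same list, and offer no proof of those patterns other than the same inspection.

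The work closest in method is that of Miranda and Persson \cite{MP1}, who settled the semistable configurations. Our condition $(C_p)$ extends their length and discriminant obstructions, and our linear equations are a form of their count of fixed points of torsion translations \cite{MP1,MP2}. Proposition~\ref{prop:embed} is a reformulation of a case of Nikulin's embedding theorem \cite[Theorem 1.12.2]{Nikulin}; we prove it by the classical Hensel argument (cf.\ \cite{Kneser}). Proposition~\ref{prop:K3} is a variant of \cite[Theorem 7.1]{Shimada}, and is also proved here. The use of modular curves for large torsion goes back to Shioda \cite{Shioda1} and to Cox and Parry \cite{CP}.

The classification is stated in \S\ref{sec:main}. The lattice theory occupies \S\S\ref{sec:local} and \ref{sec:roots}, and \S\ref{sec:K3} relates it to surfaces. The proof is completed in \S\ref{sec:proof}, and in \S\ref{sec:count} we count the members of $\PPP$.

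\section{Main results}\label{sec:main}

\subsection{Invariants of an $ADE$-type}
We write $\I_n$ for $A_{n-1}$ and allow the symbol $\I_1$, of rank $0$. This is only a notation: it does not prescribe a Kodaira type. We put
\[
e(\I_n)=n,\qquad e(D_m)=m+2,\qquad e(E_n)=n+2,
\]
and extend $e$ additively. \emph{If $e(\Sigma)\le24$, we always add copies of $\I_1$ to $\Sigma$ until $e(\Sigma)=24$.} The summands, counted with multiplicity, are the \emph{components} of $\Sigma$. The inequality $\rank\Sigma\le18$ then reads
\begin{equation}\label{eq:rank}
\#\{\text{components }\I_n\}+2\,\#\{\text{components }D_m,\ E_n\}\ \ge\ 6 .
\end{equation}

Let $\chi(n)=\sgn\cos(\pi n/4)$. Thus $\chi(n)$ is $1$ for $n\equiv0,\pm1$, is $0$ for $n\equiv\pm2$, and is $-1$ for $n\equiv4,\pm3\pmod 8$. For a prime $p$, Table~\ref{tab:inv} attaches numbers $c_p(\tau)$ and $\eps_p(\tau)$ to each component $\tau$. We put $c_p(\Sigma)=\sum c_p(\tau)$ and $\eps_p(\Sigma)=\prod\eps_p(\tau)$, and consider the condition
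\[
(C_p)\qquad\qquad c_p>4,\qquad\text{or}\qquad c_p=4\ \text{ and }\ \eps_p\ne-1 .
\]

\begin{table}[ht]
\caption{Invariants of components}\label{tab:inv}
\centering
\renewcommand{\arraystretch}{1.3}
$\begin{array}{|l|ccccc|}\hline
\tau&\I_n&D_m&E_6&E_7&E_8\\\hline
c_2&n\bmod2&m\bmod2&2&1&2\\
\eps_2&\chi(n)&\chi(m)&-1&0&1\\\hline
c_p\ \ (p\text{ odd})&1&2&2&2&2\\
\eps_p\ \ (p\text{ odd})&\leg np&1&\leg3p&\leg2p&1\\\hline
\end{array}$

\smallskip
Exceptions for odd $p$: $(c_p,\eps_p)=(0,1)$ for $\I_n$ with $p\mid n$,\\ and $(c_3,\eps_3)=(1,-1)$ for $E_6$.
\end{table}

Given \eqref{eq:rank}, the condition $(C_p)$ is automatic for $p\ge11$. Indeed, $c_p\le4$ would require two components $\I_n$ with $p\mid n$, and then $e(\Sigma)=24$ contradicts \eqref{eq:rank}.

\subsection{Markings}
We abbreviate $\Z/n$ to $[n]$ and $\Z/n\times\Z/m$ to $[n,m]$.

\begin{table}[ht]
\caption{The non-trivial groups}\label{tab:G}
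\centering
\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|c|c|c|l|}\hline
G&\text{widths }w&\text{total }d&\text{vectors allowed for }D_m,\ E_n\\\hline
{[2]}&(2,1)&(8,8)&D_m:(2,m-2);\ \ D_{2k}:(k,2);\ \ E_7:(3,3)\\
{[3]}&(3,1)&(6,6)&E_6:(2,2)\\
{[4]}&(4,2,1)&(4,2,4)&D_{2k+3}:(1,k,1)\\
{[2,2]}&(2,2,2)&(4,4,4)&D_{2k+2}:(k,1,1),\ (1,k,1),\ (1,1,k)\\\hline
{[5]}&(5,5,1,1)&(2,2,2,2)&\text{none}\\
{[6]}&(6,3,2,1)&(2,2,2,2)&\text{none}\\
{[4,2]}&(4,4,2,2)&(2,2,2,2)&\text{none}\\
{[3,3]}&(3,3,3,3)&(2,2,2,2)&\text{none}\\\hline
{[7]}&(7,7,7,1,1,1)&(1,\dots,1)&\text{none}\\
{[8]}&(8,8,4,2,1,1)&(1,\dots,1)&\text{none}\\
{[6,2]}&(6,6,6,2,2,2)&(1,\dots,1)&\text{none}\\
{[4,4]}&(4,4,4,4,4,4)&(1,\dots,1)&\text{none}\\\hline
\end{array}$
\end{table}

\begin{definition}
Let $G$ be a group in Table~\ref{tab:G}. A \emph{$G$-marking} of $\Sigma$ assigns an integer vector $(k_1,k_2,\dots)$ to each component, so that the vectors add up to $d$. The vector of a component $\I_n$ must have a single non-zero entry $k_j$, with $n=w_jk_j$. The vector of any other component must appear in the last column.
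\end{definition}

\begin{definition}\label{def:adm}
A $G$-marking is \emph{admissible} if the following holds.
\begin{enumerate}
\item[(a)] For $G=[2]$: either $c_2(\Sigma)+2t>4$, or $c_2(\Sigma)+2t=4$ and
\[
\eps_2(\Sigma)+\textstyle\prod_\tau\chi(k_2)\ge0 .
\]
Here $t=0$ if every $k_1$ is even and no component is $D_m$ with $m$ even, and $t=1$ otherwise.
\item[(b)] For $G=[3]$: $c_3(\Sigma)>0$ and $\Sigma\ne2A_8+A_2$.
\item[(c)] For $G=[4]$: $c_2(\Sigma)>0$, and $\Sigma$ is neither $2A_7+A_3+A_1$ nor $2A_7+A_2+2A_1$.
\item[(d)] For $G=[2,2]$: odd entries occur in at least two of the three positions, and $\Sigma$ is neither $2D_4+3A_3$ nor $D_8+D_4+2A_3$.
\item[(e)] For $|G|\ge5$: $(\Sigma,G)$ is neither $(3A_5+3A_1,[6])$ nor $(6A_3,[4,2])$.
\end{enumerate}
\end{definition}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $\Sigma\ne0$ be an $ADE$-type and $G$ a finite abelian group. Then $(\Sigma,G)\in\PPP$ if and only if the following hold.
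\begin{enumerate}
\item[(i)] $e(\Sigma)\le24$ and $\rank\Sigma\le18$.
\item[(ii)] $\Sigma$ satisfies $(C_p)$ for each $p\in\{2,3,5,7\}$ that does not divide $|G|$.
\item[(iii)] Either $G$ is trivial, or $G$ is in Table~\ref{tab:G} and $\Sigma$ has an admissible $G$-marking.
\end{enumerate}
\end{theorem}

For example, $D_5+3A_3+A_2=D_5+3\I_4+\I_3+2\I_1$ has $c_2=4$, $\eps_2=-1$, and $c_p>4$ for odd $p$. So it does not occur with trivial torsion. It does occur with $G=[2]$: the marking $(2,3)+3(2,0)+(0,3)+2(0,1)$ has $t=0$ and $\prod\chi(k_2)=1$.

\section{Local conditions for a primitive embedding}\label{sec:local}

\subsection{Lattices modulo $p$}
Let $M$ be an even lattice of rank $r$, and put $Q(x)=(x,x)/2$. Then $V=M/pM$ is a quadratic space over $\F_p$. Let $R$ be the radical of its bilinear form. Its dimension $\ell$ is the $p$-rank of the discriminant group $M^\vee/M$. We put
\[
c_p(M)=24-r-\ell,\qquad
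\eps_p(M)=\begin{cases}\leg{(-1)^\ell\delta}{p}&(p\text{ odd}),\\[3pt]
\sgn\sum_{x\in V}(-1)^{Q(x)}&(p=2),\end{cases}
\]
where $\delta$ is the determinant of the bilinear form on $V/R$. Thus $(C_p)$ makes sense for $M$. The sign $\eps_p$ is multiplicative in orthogonal sums. The number $c_2(M)$ is even, because the bilinear form is alternating modulo $2$.

In each positive even dimension $2n$ there are two non-degenerate quadratic spaces over $\F_p$, and the sum of hyperbolic planes is called \emph{split}. For odd $p$ it is the one for which $(-1)^n\delta$ is a square. For $p=2$ it is the one with $\sum(-1)^{Q(x)}>0$, the sum being negative for the other. If $c_p(M)=4$, then $\dim V/R=2(10-\ell)$. Moreover $\eps_2(M)=0$ if $Q(R)\ne0$. Hence, when $c_p(M)=4$,
\begin{equation}\label{eq:split}
\eps_p(M)=-1\iff Q(R)=0\text{ and }V/R\text{ is not split}.
\end{equation}

Let $U$ be the hyperbolic plane over $\Z$, and put $\Lambda=U^{2}\oplus E_8^{2}$. This is the only even unimodular lattice of signature $(18,2)$ \cite[Chapter V]{Serre}. The space $\Lambda/p\Lambda$ is split for every $p$.

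\begin{proposition}\label{prop:embed}
A positive-definite even lattice $M$ of rank $r\le18$ embeds primitively in $\Lambda$ if and only if it satisfies $(C_p)$ for all $p$.
\end{proposition}

\begin{proof}
A primitive embedding makes $V$ a subspace of $\Lambda/p\Lambda$. From $R\subset V^\perp$ we get $\ell\le20-r$, that is, $c_p(M)\ge4$. If equality holds, then $V=R^\perp$. If also $Q(R)=0$, then $V/R=R^\perp/R$ is split. So $(C_p)$ holds.

Conversely, assume $(C_p)$ for all $p$.

\emph{Step 1: over $\F_p$.} Write $V=V_0\oplus R$, and let $x_1,\dots,x_\ell$ be a basis of $R$. Then $V$ lies in the orthogonal sum $V'$ of $V_0$ and $\ell$ hyperbolic planes $\langle x_i,y_i\rangle$, where $(x_i,y_i)=1$ and $Q(y_i)=0$. The space $V'$ is non-degenerate of dimension $r+\ell\le20$. If $r+\ell<20$, we complete it to a split space of dimension $20$. If $r+\ell=20$ and $V'$ is not split, then by \eqref{eq:split} we have $p=2$ and $Q(x_i)=1$ for some $i$. Redefining $Q(y_i)=1$ changes the class of that plane and makes $V'$ split. In every case $V$ embeds in $\Lambda/p\Lambda$.

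\emph{Step 2: over $\Z_p$.} Write $M_p=M\otimes\Z_p$ and $\Lambda_p=\Lambda\otimes\Z_p$. Suppose that a linear map $\varphi:M_p\to\Lambda_p$ is injective modulo $p$ and preserves $Q$ modulo $p^k$, where $k\ge1$. Write $Q(x)-Q(\varphi x)=p^kB(x,x)$ with $B$ bilinear, not necessarily symmetric. As $\Lambda_p$ is unimodular and $\varphi$ is injective modulo $p$, there is a linear map $\psi:M_p\to\Lambda_p$ with $(\varphi x,\psi y)=B(x,y)$. Then $\varphi+p^k\psi$ preserves $Q$ modulo $p^{2k}$. Starting from Step~1 and passing to the limit, we embed $M_p$ primitively in $\Lambda_p$.

\emph{Step 3: over $\Z$.} Since $r\le18$, there is also an embedding over $\mathbb R$. By the Hasse--Minkowski theorem \cite[\S66]{OMeara} we may assume $M\subset\Lambda\otimes\Q$. For almost all $p$, the lattice $M_p$ is then a primitive sublattice of $\Lambda_p$, and we put $g_p=1$. For the other $p$, Step~2 and Witt's theorem give an isometry $g_p$ of $\Lambda\otimes\Q_p$ such that $M_p$ is a primitive sublattice of $g_p\Lambda_p$. The lattice in $\Lambda\otimes\Q$ with completions $g_p\Lambda_p$ contains $M$ primitively. It is even and unimodular, hence isomorphic to $\Lambda$.
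\end{proof}

\subsection{Overlattices}

\begin{lemma}\label{lem:over}
Let $L\subset M$ be even lattices of the same rank, and regard $H=M/L$ as a subgroup of $\Delta=L^\vee/L$. Let $h=\dim H/pH$, and let $t$ be the dimension of the image of $H$ in $\Delta/p\Delta$. Then
\[
c_p(L)+2t\ \le\ c_p(M)\ \le\ c_p(L)+t+h .
\]
If $p$ is odd and equality holds on the left, then $\eps_p(M)=\leg{-1}{p}^t\eps_p(L)$. If $p=2$ and $H$ is cyclic, then equality holds on the left.
\end{lemma}

\begin{proof}
Write $L_p=L_0\oplus K$, with $L_0$ unimodular and $(K,K)\subset p\Z_p$. Then $M_p=L_0\oplus K'$ with $K\subset K'\subset K^\vee$, and $c_p(M)-c_p(L)$ is the rank of the bilinear form on $K'/pK'$.

The space $K/pK$ is dual to $K^\vee/pK^\vee=\Delta/p\Delta$, so the pairing $K\times K'\to\F_p$ has rank $t$. Choose $x_1,\dots,x_t\in K$ and $y_1,\dots,y_t\in K'$ with $(x_i,y_j)\equiv\delta_{ij}$. They span a subspace of $K'/pK'$ of dimension $2t$ and determinant $(-1)^t$. This gives the left inequality and the formula for $\eps_p$.

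The image of $K$ in $K'/pK'$ has codimension $h$, and a subspace of codimension $t$ in this image lies in the radical. This gives the right inequality. The last assertion follows because $c_2$ is even.
\end{proof}

\section{Root lattices}\label{sec:roots}

Let $L(\Sigma)$ be the positive-definite root lattice of type $\Sigma$, and $\Delta=\bigoplus_\tau\Delta_\tau$ its discriminant group. An element $v=(v_\tau)$ of $\Delta$ is a coset of $L(\Sigma)$. We write $\mu(v)=\sum\mu(v_\tau)$ for the minimal norm in this coset. The following is standard \cite[Chapter 4]{CS}.
\begin{itemize}
\item For $\I_n$ we have $\Delta_\tau=\Z/n$. The class $k$, where $0\le k<n$, is the orthogonal projection of $\{y\in\Z^n:\sum y_i=k\}$ to the hyperplane $\sum y_i=0$. It has $\mu=k(n-k)/n$.
\item For $D_m$ the group $\Delta_\tau$ is $[2,2]$ if $m$ is even and $[4]$ if $m$ is odd. The zero class and the \emph{vector class} consist of the $y\in\Z^m$ with even and odd sum, respectively. The vector class has $\mu=1$. The two \emph{spinor classes} lie in $(\frac12+\Z)^m$ and have $\mu=m/4$.
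\item For $E_6$, $E_7$, $E_8$ the group is $[3]$, $[2]$, $[1]$. The non-zero classes have $\mu=4/3$ for $E_6$ and $\mu=3/2$ for $E_7$.
\end{itemize}

On each coset, the function $\exp(\pi i(x,x)/2)$ is periodic modulo twice the lattice, so it has a mean value. Put $\zeta=\exp(\pi i/4)$.

\begin{lemma}\label{lem:gauss}
Up to a positive factor that depends only on $\tau$, this mean value on $v\in\Delta_\tau$ is the following number $\theta_\tau(v)$.
\begin{itemize}
\item For $\I_n$ and the class $k$, it is $\zeta^{-2k^2/n}\chi(n)$ if $k$ is even, and $i\,\zeta^{-2k^2/n}\chi(n-2)$ if $k$ is odd. Here $\zeta^a$ means $\exp(\pi ia/4)$.
\item For $D_m$, it is $\chi(m)$ on the zero class, $i\chi(m-2)$ on the vector class, and $0$ on the spinor classes.
\item For $E_7$, it is $0$ on the zero class and $\zeta^{-1}$ on the other class.
\item On the zero classes of $E_6$ and $E_8$, it is $-1$ and $1$, respectively.
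\end{itemize}
\end{lemma}

\begin{proof}
For $y\in\Z^n$, the number $i^{(y,y)}$ depends only on $y\bmod2$. Its sums over the binary words of even and of odd weight are $\frac12\bigl((1+i)^n\pm(1-i)^n\bigr)$, that is,
\[
2^{n/2}\cos\frac{\pi n}4\qquad\text{and}\qquad 2^{n/2}\,i\cos\frac{\pi(n-2)}4 .
\]
If neither vanishes, they have the same absolute value. The projection of $y$ has norm $(y,y)-k^2/n$. This settles $\I_n$ and the integral classes of $D_m$. On a spinor class, adding $(2,0,\dots,0)$ changes the norm by $2$ modulo $4$, so the mean is $0$.

For $E_6$, the roots occupy $36$ of the $64$ classes modulo $2$, so the mean is negative. For $E_8$, the form $Q$ is odd on exactly $120$ of the $256$ classes, namely those of the roots, so the mean is positive. Let $\alpha$ be a root of $E_8$. The class $j\in\{0,1\}$ of $E_7=\alpha^\perp$ is the projection of $\{y\in E_8:(y,\alpha)=j\}$, and projection lowers norms by $j/2$. Of the $128$ classes with $(y,\alpha)\equiv j\bmod 2$, roots occupy $64$ if $j=0$ and $56$ if $j=1$. This gives the values for $E_7$.
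\end{proof}

Put $\theta(v)=\prod_\tau\theta_\tau(v_\tau)$. Let $M$ be an even overlattice of $L(\Sigma)$ such that $H=M/L(\Sigma)$ is a $2$-group. Averaging $(-1)^{Q(x)}$ over $M$ one coset at a time, we obtain
\begin{equation}\label{eq:gauss}
\eps_2(M)=\sgn\sum_{v\in H}\theta(v),\qquad\text{where }\theta(0)=\eps_2(\Sigma).
\end{equation}

\begin{lemma}\label{lem:table}
If $e(\Sigma)=24$, then $c_p(L(\Sigma))=c_p(\Sigma)$ and $\eps_p(L(\Sigma))=\eps_p(\Sigma)$.
\end{lemma}

\begin{proof}
In Table~\ref{tab:inv} we have $c_p(\tau)=e(\tau)-\rank\tau-\dim\Delta_\tau/p\Delta_\tau$, which gives the first equality. For $p=2$ the second is a case of \eqref{eq:gauss}.

Let $p$ be odd. If $p\nmid|\Delta_\tau|$, then $\ell=0$ and $\delta=|\Delta_\tau|$ for the lattice $L(\tau)$. Otherwise $\ell=1$, and a complement to the radical is given by $A_{n-2}\subset A_{n-1}$, with $\delta=n-1\equiv-1$, or by $D_5\subset E_6$, with $\delta=4$. These values agree with the table.
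\end{proof}

\section{From elliptic $K3$ surfaces to lattices}\label{sec:K3}

We use the following general facts, for which \cite{SS} is a convenient source. For a lattice $W$, we write $W^-$ for $W$ with the opposite form.
\begin{enumerate}
\item[(K1)] For an elliptic $K3$ surface, the fiber and the zero section span a copy of $U$, so that $\mathrm{NS}(X)=U\oplus W^-$. The roots of $W$ span $L(\Sigma_f)$, and $W/L(\Sigma_f)$ is the Mordell--Weil group \cite{Shioda2}, \cite[Lemma 6.1]{Nishiyama}. The induced map to $\Delta_\tau$ is the map to the component group of the fiber.
\item[(K2)] Every primitive sublattice of signature $(1,\rho-1)$ in the $K3$ lattice $U\oplus\Lambda^-$ is the N\'eron--Severi lattice of a $K3$ surface \cite[Corollary 1.9]{Morrison}. If it has the form $U\oplus M^-$, then the surface has an elliptic fibration with $W\cong M$ \cite[Lemma 2.1]{Kondo}.
\item[(K3)] On any elliptic surface, the torsion sections inject into the group of smooth points of each fiber. Hence they are pairwise disjoint, and they inject into the component group of each additive fiber. That group has order at most $4$.
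\item[(K4)] On an elliptic $K3$ surface, a section $P$ other than the zero section $O$ has height $4+2\,P\cdot O-\mu(v)$, where $v$ is its image in $\Delta$. Torsion sections have height $0$ \cite{Shioda2}.
\end{enumerate}
The Euler numbers of the fibers add up to $24$, and a fiber of type $\tau$ has Euler number at least $e(\tau)$. Also $\rank W\le18$. So condition (i) of Theorem~\ref{thm:main} is necessary, and \emph{we assume it from now on}.

We call a subgroup $H\subset\Delta$ \emph{balanced} if $\mu(v)=4$ for all non-zero $v\in H$, and $H\to\Delta_\tau$ is injective for every component $\tau$ of type $D$ or $E$. Let $M_H\subset L(\Sigma)^\vee$ be the union of the cosets in $H$. Norms within one coset are congruent modulo $2$. Hence $M_H$ is an even lattice, and all its roots lie in $L(\Sigma)$.

\begin{proposition}\label{prop:K3}
We have $(\Sigma,G)\in\PPP$ if and only if there is a balanced subgroup $H\cong G$ such that $M_H$ satisfies $(C_p)$ for all $p$.
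\end{proposition}

\begin{proof}
Given a surface, let $M$ be the primitive closure of $L(\Sigma)$ in $W$. Then $H=M/L(\Sigma)$ is $G_f$ by (K1), and it is balanced by (K3) and (K4). Since $M^-$ is primitive in $U^\perp\cong\Lambda^-$, Proposition~\ref{prop:embed} gives $(C_p)$.

Given $H$, Proposition~\ref{prop:embed} and (K2) yield an elliptic $K3$ surface with $W\cong M_H$. By (K1) it has $\Sigma_f=\Sigma$ and $G_f\cong H$.
\end{proof}

\section{Determination of the list}\label{sec:proof}

If $p\nmid|H|$, then $M_H$ and $L(\Sigma)$ have the same reduction modulo $p$. By Lemma~\ref{lem:table}, the conditions on $M_H$ at these primes amount to (ii). \emph{This proves Theorem~\ref{thm:main} for the trivial group}, and shows that (ii) is necessary for every group.

\subsection{Groups of order $2$, $3$ and $4$}
A vector in a $G$-marking describes a homomorphism $G\to\Delta_\tau$, as follows.

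Suppose that $G$ is cyclic with generator $v$. On $\I_n$, a non-zero entry in position $j$ means that $v_\tau$ has order $w_j$. For $G=[2]$, the vector $(2,m-2)$ on $D_m$ stands for the vector class, and $(k,2)$ on $D_{2k}$ for a spinor class. In the remaining cases $v_\tau$ generates $\Delta_\tau$.

Suppose that $G=[2,2]=\{0,v_1,v_2,v_3\}$. On $\I_n$, a non-zero entry in position $j$ means that the kernel is $\{0,v_j\}$. On $D_{2k+2}$ the map is an isomorphism, and $k$ stands in position $j$ if $v_j$ goes to the vector class.

\begin{lemma}\label{lem:mark}
Let $2\le|G|\le4$. Every balanced subgroup isomorphic to $G$ gives a $G$-marking in this way, and every $G$-marking comes from one.
\end{lemma}

\begin{proof}
The description covers all injections of $G$ into $\Delta_\tau$ for $\tau$ of type $D$ or $E$. It also covers all homomorphisms for $\tau=\I_n$, except the zero map on $[2,2]$. On each component we have $e(\tau)=\sum_jw_jk_j$, and by \S\ref{sec:roots} the minimal norms on that component are
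\[
\begin{array}{ll}
{[2]}:\ \ \mu(v)=k_1/2;\qquad&[4]:\ \ \mu(\pm v)=3k_1/4+k_2/2,\quad\mu(2v)=k_1;\\[3pt]
{[3]}:\ \ \mu(\pm v)=2k_1/3;\qquad&[2,2]:\ \ \mu(v_j)=(k_1+k_2+k_3-k_j)/2 .
\end{array}
\]
Sum over the components. The equations $\mu=4$ and $e=24$ then say exactly that the vectors add up to $d$. They also force $G\to\Delta$ to be injective. For $[2,2]$, the equations $\mu=4$ alone give the total $(4,4,4)$. This accounts for all of $e=24$, so the zero map does not occur.
\end{proof}

Let $u$ be an element of order $2$ in a balanced subgroup, and denote by $(\beta,\gamma)$ the vectors of the $[2]$-marking given by $\{0,u\}$. Lemma~\ref{lem:gauss} takes the uniform shape
\begin{equation}\label{eq:two}
\theta_\tau(u_\tau)=\zeta^{\beta}\chi(\gamma),\qquad\text{whence}\qquad\theta(u)=\prod_\tau\chi(\gamma),
\end{equation}
because $\sum\beta=8$. Indeed, the class $k$ of $\I_{2k}$ gives $\zeta^{-k}i^k=\zeta^k$, and $E_7$ gives $\zeta^{-1}=\zeta^3\chi(3)$. The other cases are immediate.

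Now fix a balanced $H\cong G$ and put $M=M_H$. Let $p$ be the prime dividing $|G|$, and let $t$ be as in Lemma~\ref{lem:over}. It remains to show that $M$ satisfies $(C_p)$ if and only if the marking is admissible.

\medskip
{\bf Case $G=[2]$.} We have $v\in2\Delta$ exactly when every $k_1$ is even and no $D_m$ with $m$ even occurs. So $t$ is the number in Definition~\ref{def:adm}(a). By Lemma~\ref{lem:over}, \eqref{eq:gauss} and \eqref{eq:two},
\[
c_2(M)=c_2(\Sigma)+2t,\qquad\eps_2(M)=\sgn\Bigl(\eps_2(\Sigma)+\prod\chi(k_2)\Bigr).
\]
Thus $(C_2)$ for $M$ is condition (a).

\medskip
{\bf Case $G=[3]$.} The non-zero entries $k_2$ form a partition $\kappa$ of $6$. By Table~\ref{tab:inv}, $c_3(\Sigma)$ is the number of its parts prime to $3$, and $\eps_3(\Sigma)$ is their product modulo $3$. Hence $c_3(\Sigma)\ne1$, and $c_3(\Sigma)=2$ implies $\eps_3(\Sigma)=-1$.

If $t=1$, then $c_3(M)=c_3(\Sigma)+2$ and $\eps_3(M)=-\eps_3(\Sigma)$. So $M$ satisfies $(C_3)$ exactly when $c_3(\Sigma)>0$.

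If $t=0$, every $k_1$ is divisible by $3$, so the components with $k_1>0$ form $\I_{18}$ or $2\I_9$. By \eqref{eq:rank}, $\kappa$ has at least four parts. If $\kappa$ is $(2,2,1,1)$, $(2,1^4)$ or $(1^6)$, then $\Sigma$ satisfies $(C_3)$, and by Lemma~\ref{lem:over} so does $M$. There remains $\kappa=(3,1,1,1)$, which is the only marking of $\Sigma=2A_8+A_2$. Here $c_3(\Sigma)=3$ and $\eps_3(\Sigma)=1$. Over $\Z_3$ we have $A_8=A_7\oplus\Z_3z$ with $(z,z)=72$. The lattice $M_3$ is obtained by adjoining $(z_1\pm z_2)/3$, so the summand $\langle72\rangle\oplus\langle72\rangle$ becomes $\langle16\rangle\oplus\langle144\rangle$. Thus $\ell$ drops by one and $\delta$ is multiplied by a square. We get $c_3(M)=4$ and $\eps_3(M)=-1$, and $(C_3)$ fails.

\medskip
{\bf Case $G=[4]$.} The non-zero entries $k_3$ form a partition $\kappa$ of $4$, and $c_2(\Sigma)$ is the number of its odd parts. We have $c_2(M)=c_2(\Sigma)+2t$, where $t=0$ exactly when all $k_1$ and $k_2$ are even. In particular $(C_2)$ fails if $c_2(\Sigma)=0$.

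By Lemma~\ref{lem:gauss}, $\theta(\pm v)=0$ if some $k_1$ is odd. If all $k_1$ are even, there is no $D_m$, and
\[
\theta(\pm v)=\prod_\tau\zeta^{-k_1/2}\,\zeta^{k_2}\,\chi(k_3)=\prod_\tau\chi(k_3).
\]
Suppose $\kappa=(1^4)$. Then either $t=1$ and $c_2(M)=6$, or $t=0$ and $\theta(\pm v)=1$. In the latter case the sum in \eqref{eq:gauss} is non-negative, as $|\theta|\le1$. So $(C_2)$ holds.

Suppose that $\kappa$ is $(3,1)$ or $(2,1,1)$. If $t=0$, then $(C_2)$ fails, and \eqref{eq:rank} forces $\Sigma=2\I_8+\I_4+\I_2+2\I_1=2A_7+A_3+A_1$. Let $t=1$, so that $c_2(M)=4$. The element $2v$ has $\gamma=2k_2+k_3$. Exactly two of these numbers are odd; let $a$ be one of them. If some $\gamma\equiv2\bmod4$, then its component is $\I_\gamma$, and $\theta(0)=\theta(2v)=0$. Otherwise \eqref{eq:two} gives $\theta(2v)=\chi(a)\chi(8-a)=1$. Either way $\theta(0)+\theta(2v)\ge0$. So $(C_2)$ can fail only if $\theta(v)=-1$, that is, if all $k_1$ are even and $\kappa=(3,1)$. Then $t=1$ and \eqref{eq:rank} force $\Sigma=2\I_8+2\I_2+\I_3+\I_1=2A_7+A_2+2A_1$. Here the sum in \eqref{eq:gauss} is $-2$, and $(C_2)$ does fail. Each of the two exceptional types has only one $[4]$-marking.

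\medskip
{\bf Case $G=[2,2]$.} Here $c_2(\Sigma)=0$ and $h=2$. By Lemma~\ref{lem:over}, $c_2(M)\ge4$ exactly when $t=2$, and then $c_2(M)=4$. We have $v_j\in2\Delta$ exactly when all entries in the two positions other than $j$ are even. So $t=2$ means that odd entries occur in at least two positions.

The element $v_j$ has $\gamma=2k_j$. By \eqref{eq:two}, $\theta(v_j)=0$ if some $k_j$ is odd, and $\theta(v_j)=\chi(8)=1$ otherwise. So $\eps_2(M)=-1$ requires $\theta(0)=-1$. Let $s\le4$ be the number of components $D_m$. Then $\theta(0)=0$ unless all subscripts of the $\I_n$ and $D_m$ are divisible by $4$, in which case $\theta(0)=\chi(24-2s)$. This is $-1$ only for $s=2$. The two components $D_m$ leave at most $2$ in each position, so all others are $\I_4$. By \eqref{eq:rank}, $\Sigma$ is $2D_4+3A_3$ or $D_8+D_4+2A_3$. For these types $D_4$ has the vector $(1,1,1)$, so every $\theta(v_j)$ vanishes, and $(C_2)$ fails.

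\subsection{Groups of order at least $5$}
Since $G_f$ embeds in a smooth fiber, we need only consider $G=[n,m]$ with $m\mid n$ and $nm\ge5$. The group $\Gamma_1(n)\cap\Gamma(m)$ is then torsion-free. So its modular curve carries a universal elliptic curve with $G$ among its sections. Let $S_G\to X_G$ be the resulting elliptic modular surface over the compactified curve \cite{Shioda1}. The map from $X_G$ to the $j$-line has degree
\[
N_G=\frac{mn^2}{2}\prod_{p\mid n}(1-p^{-2})\ >\ \frac{3mn^2}{\pi^2}.
\]
By (K3), an elliptic surface whose Mordell--Weil group contains $G$ has only multiplicative singular fibers. In particular $S_G$ has a fiber $\I_w$ over a cusp of width $w$.

Suppose $G_f\cong G$. Then the $j$-map of $f$ has degree $24$ and factors through a map $\phi:\PP^1\to X_G$. Hence $N_G$ divides $24$, and $n\le8$. The formula leaves exactly the last eight groups of Table~\ref{tab:G}, four with $N_G=12$ and four with $N_G=24$. Their curves $X_G$ are rational, and the $w_j$ are the widths of their cusps \cite{Beauville,Sebbar}. A point of ramification index $k$ over the $j$th cusp carries a fiber $\I_{w_jk}$. As $\deg\phi=24/N_G$, these indices form a $G$-marking.

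The two pairs excluded in (e) do not occur. Both have $c_2(\Sigma)=0$. For the first $h=1$. For the second $h=2$ and $t\le1$, because every element of order $2$ in $\Delta=(\Z/4)^6$ lies in $2\Delta$. In both cases Lemma~\ref{lem:over} gives $c_2(M_H)\le3$.

Conversely, take an admissible $G$-marking. If $N_G=24$, let $\phi$ be an isomorphism. If $N_G=12$, then by \eqref{eq:rank} the entry $2$ occurs in at most two positions. Let $\phi:\PP^1\to X_G$ be a double cover branched at the corresponding cusps and at no other cusp. The minimal model of $\phi^*S_G$ has Euler number $24$. So it is an elliptic $K3$ surface, with $\Sigma_f=\Sigma$ and $G\subset G_f$. The only proper inclusions among the eight groups are $[6]\subset[6,2]$ and $[4,2]\subset[4,4]$. The larger groups force $\Sigma=3A_5+3A_1$ and $\Sigma=6A_3$, respectively, and (e) excludes these. Hence $G_f=G$.

This completes the proof of Theorem~\ref{thm:main}.\qed

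\section{Counting the list}\label{sec:count}

By Theorem~\ref{thm:main}, finding $|\PPP|$ is a matter of counting partitions. Nothing above depends on this count. We record subtotals so that it can be repeated by hand. Let $s$ be the number of components of type $D$ or $E$, and write $(a,b,\dots)$ for $\I_a+\I_b+\cdots$.

\subsection{The trivial group}
In the following table, each type satisfying (i) is discarded at the first condition that it violates. The type $\Sigma=0$ is included.
\[
\begin{array}{|l|rrrrr|r|r|}\hline
s&0&1&2&3&4&\text{total}&\text{rank }18\\\hline
\text{all types}&1242&1784&814&97&1&3938&712\\\hline
c_2=0&30&44&31&10&1&116&46\\
c_2=2&173&337&223&43&0&776&303\\
c_2=4,\ \eps_2=-1&20&64&35&0&0&119&64\\
(C_3)\text{ fails}&69&66&14&1&0&150&74\\
(C_5)\text{ fails}&15&8&1&0&0&24&20\\
(C_7)\text{ fails}&4&2&0&0&0&6&6\\\hline
\text{remaining}&931&1263&510&43&0&2747&199\\\hline
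\end{array}
\]
To obtain a row, choose the components with $c_p(\tau)>0$, of which there are at most four. The numbers $e(\tau)/p$ for the other components then form a partition of an integer at most $24/p$.

In the row for $(C_3)$ we have $69=4+22+43$, according as $0$, $2$ or $3$ subscripts are prime to $3$. For $s=1$, the components $D_4,\dots,D_{13}$ contribute $14$, $6$, $5$, $11$, $2$, $3$, $3$, $1$, $1$, $1$, and $E_6,E_7,E_8$ contribute $14$, $2$, $3$. For $s=2$ there are $2$, $9$, $3$ types with zero, one, two components $E_6$. For $s=3$ the type is $3E_6$.

The rows for $(C_5)$ and $(C_7)$ consist of the following types.
\begin{itemize}
\item $(5,5,5)$ plus one of $(5,2,1,1)$, $(5,2,2)$, $(5,3,1)$, $(7,1,1)$, $(6,2,1)$, $(4,3,2)$, $(4,3,1,1)$, $(3,3,2,1)$, $D_4+(2,1)$, $D_5+(2)$, $D_6+(1)$, $E_6+(1)$.
\item $(10,5)$ plus one of $(5,2,1,1)$, $(4,3,1,1)$, $(3,3,2,1)$.
\item $(5,5)$ plus one of $(9,3,1,1)$, $(8,3,2,1)$, $(7,3,3,1)$, $(6,4,3,1)$, $D_9+(2,1)$, $E_7+(4,1)$, $E_7+(3,2)$, $E_8+(3,1)$, $E_6+D_4$.
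\item $(7,7)$ plus one of $(7,1,1,1)$, $(6,2,1,1)$, $(5,2,2,1)$, $(4,3,2,1)$, $D_4+(3,1)$, $E_6+(1,1)$.
\end{itemize}
Omitting $\Sigma=0$, we are left with $2746$ types.

\subsection{The group $[2]$}
A type may have several markings, and we count it once. For $s=0$ we sort the types by their odd subscripts:
\[
\begin{array}{ccccccccccccc}
7\,1&5\,3&5\,1^3&3^21^2&3\,1^5&1^8&5\,1&3^2&3\,1^3&1^6&3\,1&1^4&1^2\\\hline
11&10&17&18&22&22&15&11&22&22&23&28&29
\end{array}
\]
Consider the column $1^4$, for instance. The halves of the even subscripts form a partition of $10$. A marking exists exactly when it contains $2$ or $1,1$, which leaves $33$ partitions. Condition (a) removes the five whose parts are all even.

For $s=1$ we sort by the component of type $D$ or $E$:
\[
\begin{array}{ccccccccccc}
D_4&D_5&D_6&D_7&D_8&D_9&D_{10}&D_{12}&D_{14}&D_{16}&E_7\\\hline
68&59&58&20&34&6&19&12&6&4&41
\end{array}
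\]
For $s=2$ there are $50$, $32$, $18$, $2$, $2$ types containing $D_m+D_{m'}$ with $m\le m'$ and $m=4,\dots,8$. There are also $28$ containing $E_7+D_m$, and $4$ containing $2E_7$. For $s=3$ there are $14$, $4$, $1$ types with zero, one, two components $E_7$. The total is $250+327+136+19=732$.

\subsection{The other groups}
A $[3]$-marking is a pair of partitions of $6-2s$. For $s=0,1,2,3$ there are $71$, $20$, $4$, $1$ pairs satisfying \eqref{eq:rank} and $c_3>0$, and they give distinct types. The condition $(C_2)$ removes nine with $s=0$ and one with $s=1$, and (b) removes $2A_8+A_2$. This leaves $85$.

For $[4]$ and $s=0,1,2$ there are $25$, $14$, $4$ types with a marking and $c_2>0$. All satisfy (ii), and (c) removes two. For $[2,2]$ and $s=0,\dots,4$, the theorem gives $17$, $25$, $14$, $4$, $1$ types. For $N_G=12$ we choose the widths of at most two branched cusps and omit the pairs in (e). For $N_G=24$ there is a single type. The outcome is
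\[
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccccccc|c}
{[1]}&[2]&[3]&[4]&[5]&[6]&[7]&[8]&[2,2]&[4,2]&[6,2]&[3,3]&[4,4]&\text{total}\\\hline
2746&732&85&41&6&10&1&1&61&5&1&3&1&3693
\end{array}
\]
in agreement with \cite[Table 2.1]{Shimada}.

\begin{thebibliography}{99}
\bibitem{Beauville} A. Beauville, \emph{Les familles stables de courbes elliptiques sur $\PP^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris 294 (1982), 657--660.
\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem{CP} D. A. Cox and W. R. Parry, \emph{Torsion in elliptic curves over $k(t)$}, Compositio Math. 41 (1980), 337--354.
\bibitem{Kneser} M. Kneser, \emph{Quadratische Formen}, Springer, 2002.
\bibitem{Kondo} S. Kond\=o, \emph{Automorphisms of algebraic $K3$ surfaces which act trivially on Picard groups}, J. Math. Soc. Japan 44 (1992), 75--98.
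\bibitem{MP1} R. Miranda and U. Persson, \emph{Configurations of $I_n$ fibers on elliptic $K3$ surfaces}, Math. Z. 201 (1989), 339--361.
\bibitem{MP2} R. Miranda and U. Persson, \emph{Torsion groups of elliptic surfaces}, Compositio Math. 72 (1989), 249--267.
\bibitem{Morrison} D. R. Morrison, \emph{On $K3$ surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121.
\bibitem{Nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.
\bibitem{Nishiyama} K. Nishiyama, \emph{The Jacobian fibrations on some $K3$ surfaces and their Mordell--Weil groups}, Japan. J. Math. 22 (1996), 293--347.
\bibitem{OMeara} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{SS} M. Sch\"utt and T. Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math. 60 (2010), 51--160; arXiv:0907.0298.
\bibitem{Sebbar} A. Sebbar, \emph{Classification of torsion-free genus zero congruence groups}, Proc. Amer. Math. Soc. 129 (2001), 2517--2527.
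\bibitem{Serre} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.
\bibitem{Shimada} I. Shimada, \emph{On elliptic $K3$ surfaces}, Michigan Math. J. 47 (2000), 423--446; version with tables, arXiv:math/0505140.
\bibitem{Shimada2} I. Shimada, \emph{Connected components of the moduli of elliptic $K3$ surfaces}, arXiv:1610.04706.
\bibitem{SZ} I. Shimada and D.-Q. Zhang, \emph{Classification of extremal elliptic $K3$ surfaces and fundamental groups of open $K3$ surfaces}, Nagoya Math. J. 161 (2001), 23--54.
\bibitem{Shioda1} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan 24 (1972), 20--59.
\bibitem{Shioda2} T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli 39 (1990), 211--240.
\end{thebibliography}

\end{document}
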